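\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcounter{sectie}
\newcommand{\sect}[1]{\refstepcounter{sectie}\section*{\boldmath\thesectie. #1}}
\newcommand{\stmt}[2]{\refstepcounter{equation}\label{#1}%
\begin{list}{}{\topsep 3mm \leftmargin 15mm \rightmargin 0mm
\labelsep 0mm \labelwidth 15mm}%
\item[{\rm(\theequation)}\hfill]#2\end{list}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oS}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{^{\mathsf{T}}}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\begin{center}
{\large\bf THE STRONG ARNOLD PROPERTY FOR FLAT GRAPHS\\[1mm]
AND FOR HIGHLY CONNECTED GRAPHS}
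\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
Consider the symmetric matrices with exactly one negative eigenvalue whose
off-diagonal entries are negative on the edges of a connected graph $G$ and zero
elsewhere. We prove that if $G$ is flat, then they all have the Strong Arnold
Property if and only if there is no vertex set $S$ such that $G-S$ has four
components with neighbourhood $S$. This replaces 4-connectivity, in a theorem of
Schrijver and Sevenster, by a necessary and sufficient condition.

Schrijver and Sevenster asked whether the Strong Arnold Property is superfluous for
$k$-connected graphs with Colin de Verdi\`ere parameter $k$. We show that it holds
automatically for all these graphs precisely if $k\leq4$, and that for every
$k\geq6$ omitting it can increase the maximum corank. For $k=5$ we show that the
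maximum corank does not increase if the graph is 4-flat.
\par}

\sect{Introduction}

All graphs $G=(V,E)$ in this paper are finite and simple. A real symmetric
$V\times V$ matrix $M$ is a {\em well-signed $G$-matrix} if its off-diagonal entry
$M_{ij}$ is negative for $ij\in E$ and zero for $ij\notin E$. We call $M$
{\em admissible} if moreover it has exactly one negative eigenvalue, counting
multiplicities. A {\em violator} for $M$ is
\stmt{sap}{a symmetric matrix $X\neq0$ that satisfies $MX=0$ and vanishes on the
diagonal and on the edges of $G$.}
If there is no violator, $M$ has the {\em Strong Arnold Property}. The parameter
$\mu(G)$ of Colin de Verdi\`ere \cite{CdV} is the largest corank of an admissible
matrix with this property. The largest corank of an arbitrary admissible matrix is
denoted by $\kappa(G)$.

The parameter $\mu$ is minor-monotone, and the graphs with $\mu(G)\leq3$ are the
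planar graphs \cite{CdV}. By Robertson, Seymour, and Thomas \cite{RST} and Lov\'asz
and Schrijver \cite{LS}, those with $\mu(G)\leq4$ are the {\em flat} graphs: the
graphs having an embedding in $\oR^3$ in which each circuit bounds a disk that avoids
the rest of the graph. We also use the following facts from the survey \cite{HLS}:
\stmt{facts}{$\mu(K_{p,q})=p+1$ if $1\leq p\leq q$ and $q\geq3$; deleting a vertex
decreases $\mu$ by at most 1; and adding to a connected graph a vertex adjacent to
all others increases $\mu$ by exactly 1.}

For some graphs every admissible matrix has the Strong Arnold Property. Van der Holst
\cite{H96,H10} proved this for paths, 2-connected outerplanar graphs, and 3-connected
planar graphs, and Schrijver and Sevenster \cite{SS} for 4-connected flat graphs. We
determine all connected flat graphs for which it holds. Call a component $C$ of $G-S$
{\em full} if each vertex in $S$ has a neighbour in $C$. Then
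(Theorem \ref{thmflat}):
\stmt{resflat}{for a connected flat graph $G$, every admissible matrix has the Strong
Arnold Property if and only if there is no $S\subseteq V$ such that $G-S$ has at
least four full components.}
Four full components give a $K_{|S|,4}$ minor, so \eqref{resflat} contains the four
results just mentioned. As $K_{4,4}$ is not flat, it also applies to all Hamiltonian
flat graphs, for instance. In addition, Theorem \ref{thmflat} tells for each connected
flat graph exactly which admissible matrices have the Strong Arnold Property.

Schrijver and Sevenster \cite{SS} asked what happens for larger values of $\mu$. They
distinguished a strong and a weak statement:
\stmt{strong}{if $G$ is $k$-connected and $\mu(G)=k$, then every admissible matrix
has the Strong Arnold Property;}
\stmt{weak}{if $G$ is $k$-connected and $\mu(G)=k$, then $\kappa(G)=k$.}
Both hold for $k\leq4$; the case $k=4$ of \eqref{weak} goes back to \cite{LS}.
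Kalu\v{z}a and Koval \cite{KK} list \eqref{strong} as open. They prove that admissible
matrices of corank 2 on connected graphs have the Strong Arnold Property, and give
matrices without it on complete bipartite graphs, whose connectivity is however only
$\mu(G)-1$. We show (Theorem \ref{thmrange}):
\stmt{resrange}{\eqref{strong} is false for every $k\geq5$, and \eqref{weak} is false
for every $k\geq6$.}
The main example is a 6-connected graph on 12 vertices, made of two octahedra, with
$\mu=6$ and $\kappa\geq7$.

The weak statement does hold in every dimension if $\mu$ is replaced by the
topological parameter $\sigma$ of van der Holst and Pendavingh \cite{HP}, defined in
Section \ref{secconn}. We prove (Theorem \ref{thmsigma}):
\stmt{ressigma}{if $G$ is $k$-connected and $\sigma(G)\leq k$, then
$\kappa(G)\leq k$.}
One has $\sigma(G)\leq4$ if and only if $G$ is flat \cite{HP}, so for $k=4$ this is
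the result of \cite{LS}. For $k=5$ it applies to the {\em $4$-flat} graphs of
\cite{H06}, that is, the graphs for which the complex obtained by attaching a disk to
each circuit embeds piecewise linearly in $\oR^4$. These satisfy $\sigma(G)\leq5$ by
\cite[Theorem 30]{HP}.

Kalu\v{z}a and Tancer \cite{KT} proved $\mu\leq\sigma$, and found a graph with
$\mu\leq7$ and $\sigma\geq8$. By \eqref{ressigma}, our 12-vertex graph has $\mu=6$
and $\sigma\geq7$. This is the lowest possible value at which the two parameters
differ, if van der Holst and Pendavingh are right in their conjecture
\cite[Conjecture 43]{HP} that $\mu(G)\leq5$ is equivalent to $\sigma(G)\leq5$.

One case of the question of \cite{SS} is not settled here, namely \eqref{weak} for
$k=5$. By \eqref{ressigma}, it would follow from this conjecture.

\sect{Nodal domains}

In Sections 2--4, $G$ is connected. By the Perron--Frobenius theorem, the least
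eigenvalue of a well-signed matrix on a connected graph is simple and has a positive
eigenvector. For an admissible matrix $M$ we denote such an eigenvector by $z$. It is
orthogonal to $\ker(M)$, and
\stmt{psd}{if $z\T y=0$, then $y\T My\geq0$, with equality only if $My=0$.}

A nonempty vertex set is {\em connected} if it induces a connected subgraph. For
$x\in\oR^V$, put $V^+(x):=\{i\mid x_i>0\}$ and $V^-(x):=\{i\mid x_i<0\}$. Both sets
are nonempty if $0\neq x\in\ker(M)$. The components of the subgraphs that they induce
are the {\em nodal domains} of $x$. We call $x$ {\em scattered} if it has at least
four nodal domains. The following is known (see \cite{HLS}); we give the proof
because we need the vectors $p_i$.

\begin{proposition}\label{nodal}
Let $M$ be admissible, and let $x\in\ker(M)$ have nodal domains $C_1,\ldots,C_t$ with
$t\geq3$. Then there are vectors $p_i\geq0$ with support $C_i$ and $z\T p_i=1$, and a
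vector $m\leq0$, such that $Mp_1=\cdots=Mp_t=m$. If $S(x)$ denotes the support of $m$,
then $C_1,\ldots,C_t$ are full components of $G-S(x)$.
\end{proposition}

\begin{proof}
Let $x^i$ agree with $x$ on $C_i$ and be zero elsewhere. Put $p_i:=x^i/z\T x^i$ and
$w_{ij}:=(x^i)\T Mx^j$. For $i\neq j$ we have $w_{ij}\geq0$, with equality if and
only if no edge joins $C_i$ and $C_j$. Since $\sum_jw_{ij}=0$, each
$y=\sum_i\alpha_ix^i$ satisfies
\begin{equation}\label{form}
y\T My=-\sum_{i<j}(\alpha_i-\alpha_j)^2w_{ij}\leq0.
\end{equation}
Take $y=p_i-p_l$ with $i\neq l$. By \eqref{psd}, $Mp_i=Mp_l$, and then \eqref{form}
gives $w_{ij}=0$ for $j\neq i,l$. As $t\geq3$, no edge joins two distinct nodal
domains. So the common value $m$ of the $Mp_j$ vanishes on each $C_i$ (take
$j\neq i$). For $v\notin C_i$, the entry $m_v=(Mp_i)_v$ is negative if $v$ has a
neighbour in $C_i$, and zero otherwise.
\end{proof}

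The violator in the next proposition is the usual one (cf.\ \cite{HLS,KK}).

\begin{proposition}\label{four}
{\rm(i)} An admissible matrix with a scattered vector in its kernel does not have the
Strong Arnold Property.

\noindent
{\rm(ii)} Such a matrix exists if and only if $G-S$ has at least four full components
for some $S\subseteq V$.
\end{proposition}

\begin{proof}
(i) The matrix $(p_1-p_2)(p_3-p_4)\T+(p_3-p_4)(p_1-p_2)\T$ is a violator.

(ii) Necessity follows from Proposition \ref{nodal}. Conversely, let $C_1,\ldots,C_4$
be full components of $G-S$, with union $C$. Choose a well-signed $G$-matrix $M$ whose
block on $C_i$ is the Laplacian of $G[C_i]$, with $\sum_{v\in C_i}M_{sv}=-1$ for all
$s\in S$ and all $i$, and with all diagonal entries outside $C$ equal to a number
$\tau$. Writing $\chi$ for incidence vectors, we have $M\chi^{C_i}=-\chi^S$.

Let $Y$ be the space of vectors that sum to zero on each $C_i$. The form $y\T My$ is
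positive definite on the vectors in $Y$ with support in $C$. Hence it is positive
definite on $Y$ if we choose $\tau$ large enough. Any $y\perp\chi^S$ can be written
as $y'+\sum_i\alpha_i\chi^{C_i}$ with $y'\in Y$ and $y'\perp\chi^S$, and then
$y\T My=(y')\T My'\geq0$. So $M$ has at most one negative eigenvalue. Its kernel
contains the scattered vector $\chi^{C_1}+\chi^{C_2}-\chi^{C_3}-\chi^{C_4}$. By
Perron--Frobenius, 0 is therefore not the least eigenvalue, and $M$ is admissible.
\end{proof}

We will twice lower the corank of an admissible matrix $M$ as follows:
\stmt{raise}{if some $x\in\ker(M)$ has $x_v\neq0$, then adding a small
$\varepsilon>0$ to $M_{vv}$ gives an admissible matrix with kernel
$\{y\in\ker(M)\mid y_v=0\}$.}
Indeed, no eigenvalue decreases and the least one stays negative. Moreover, if the new
matrix annihilates $y$, then multiplying by $x\T$ gives $\varepsilon x_vy_v=0$.

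Finally, if the rows of a matrix $U$ form a basis of $\ker(M)$, its columns $u_i$
($i\in V$) form the {\em nullspace embedding} defined by $M$.

\sect{Connectivity and the corank}\label{secconn}

We recall the definition of $\sigma$ from \cite{HP}. A {\em closure} of $G$ is a CW
complex $\CC$ with 1-skeleton $G$ such that, for each connected $A\subseteq V$, the
subcomplex $\CC[A]$ induced by $A$ has trivial homotopy groups. Two cells are
{\em nonadjacent} if they lie in subcomplexes induced by disjoint vertex sets. A
continuous map $f:\CC\to\oR^n$ is {\em even} if the images of any two nonadjacent
cells $c,c'$ are disjoint when $\dim c+\dim c'<n$, and have even intersection number
when $\dim c+\dim c'=n$. Then $\sigma(G)$ is the least $n$ for which a closure of $G$
has an even map to $\oR^n$.

We bound the corank by mapping a sphere to pairs of disjoint connected sets. This plan
is due to Lov\'asz and Schrijver \cite{LS}. Kalu\v{z}a and Tancer \cite{KT} carried it
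out in all dimensions for kernels without scattered vectors. What is new here is that
scattered vectors $x$ are allowed, provided that $S(x)$ is large.

Let $\PP$ be the set of ordered pairs $(A,B)$ of disjoint connected subsets of $V$,
partially ordered by inclusion in both coordinates. We identify a poset with its order
complex. If $\varphi$ is an order-preserving map of a finite poset to itself with
$\varphi(p)\leq p$ for all $p$, then the poset is homotopy equivalent to the image of
$\varphi$; and a poset with a least or a greatest element is contractible (see
\cite[Section 10]{Bj}). For admissible $M$ and nonzero $x\in\ker(M)$, define
\begin{equation}
\PP_x:=\{(A,B)\in\PP\mid A\supseteq V^+(x),\ B\supseteq V^-(x)\}.
\end{equation}

\begin{lemma}\label{poset}
If $V^+(x)$ or $V^-(x)$ is connected, then $\PP_x$ is contractible. Otherwise, $x$ is
scattered and $\PP_x$ is homotopy equivalent to a sphere of dimension $|S(x)|-2$.
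\end{lemma}

\begin{proof}
Write $V^\pm:=V^\pm(x)$. If both sets are connected, $(V^+,V^-)$ is the least element
of $\PP_x$. So we may assume that Proposition \ref{nodal} applies. Let $S:=S(x)$,
which is nonempty as $G$ is connected. Adding any nonempty subset of $S$ to $V^+$ or
to $V^-$ gives a connected set.

Suppose that one of the two sets, say $V^-$, is connected. Let $K$ be the component of
$G-V^-$ containing $V^+\cup S$. The image of the map $(A,B)\mapsto(A,V^-)$ has
greatest element $(K,V^-)$. So $\PP_x$ is contractible.

Suppose next that neither set is connected. For $(A,B)\in\PP_x$, each of $A$ and $B$
contains two components of $G-S$, and hence meets $S$. So
\begin{equation}
(A,B)\mapsto(V^+\cup(A\cap S),\,V^-\cup(B\cap S))
\end{equation}
is a map $\varphi$ as above. Its image is isomorphic to the poset of pairs of disjoint
nonempty subsets of $S$. This is the poset of cells into which the coordinate
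hyperplanes cut the unit sphere of $\{y\in\oR^S\mid\sum_sy_s=0\}$.
\end{proof}

\begin{proposition}\label{bound}
Let $\sigma(G)\leq k$, and let $M$ be admissible. If $|S(x)|\geq k$ for each scattered
$x\in\ker(M)$, then $\corank(M)\leq k$.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{raise} we may assume $\corank(M)=k+1$. Let $u$ be the nullspace
embedding, and consider the zonotope $Z:=\sum_i[-u_i,u_i]$ in $\oR^{k+1}$. Its
boundary is a centrally symmetric $k$-sphere, with faces
\begin{equation}
F_x:=\sum_{i:\,x_i\neq0}\sgn(x_i)u_i+\sum_{i:\,x_i=0}[-u_i,u_i]
\qquad(0\neq x\in\ker(M)).
\end{equation}
We have $F_y\subseteq F_x$ if and only if $V^+(y)\supseteq V^+(x)$ and
$V^-(y)\supseteq V^-(x)$, and in that case $\PP_y\subseteq\PP_x$. If $x$ is scattered,
then $p_1-p_2$, $p_1-p_3$, $p_1-p_4$ are independent kernel vectors that vanish
wherever $x$ does. Hence then
\begin{equation}
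\dim F_x\leq(k+1)-3\leq|S(x)|-2.
\end{equation}
So by Lemma \ref{poset}, for every $x$, each continuous map from the boundary of $F_x$
to $\PP_x$ extends to $F_x$.

Call a map {\em odd} if it commutes with the involutions at hand: $y\mapsto-y$ on
spheres, and exchange of coordinates on sets of pairs. Treating the pairs of faces
$F_x,F_{-x}$ in order of increasing dimension, we obtain an odd map $\partial Z\to\PP$
that sends each $F_x$ into $\PP_x$.

Let $n:=\sigma(G)$. As $G$ has an edge, $1\leq n\leq k$. Let $f:\CC\to\oR^n$ be an even
map of a closure, and let $\Delta$ be the complex whose cells are the products
$c\times c'$ of nonadjacent cells of $\CC$. Again by induction on the dimension, there
is an odd map $\PP\to\Delta$ that sends each simplex with greatest element $(A,B)$ into
$\CC[A]\times\CC[B]$, since these products have trivial homotopy groups. Composing the
two maps and restricting to a subsphere gives an odd map $g:\oS^n\to\Delta$. By
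equivariant cellular approximation, we may assume that $g$ sends the equator
$\oS^{n-1}$ into the $(n-1)$-skeleton $\Delta'$ of $\Delta$.

As $f$ is even, $h(a,b):=(f(a)-f(b))/\|f(a)-f(b)\|$ defines an odd map
$h:\Delta'\to\oS^{n-1}$. Its degree on the boundary of an $n$-cell $c\times c'$ is, up
to sign, the intersection number of $f(c)$ and $f(c')$, and so is even. The cycle
$g(\oS^{n-1})$ bounds in $\Delta$, so in $\Delta'$ it is homologous to a sum of
boundaries of $n$-cells. Hence the odd map $h\circ g:\oS^{n-1}\to\oS^{n-1}$ has even
degree, contrary to Borsuk's theorem.
\end{proof}

\sect{Quadrics and flat graphs}

We now prove the converse of Proposition \ref{four}(i) for flat graphs. As in
\cite{SS}, we view a violator as a quadric. Lines, planes, and hyperplanes are linear
subspaces, a {\em ray} is an open half-line starting at the origin, and
$\langle\cdots\rangle$ denotes linear span. Let $Q=\{y\in\oR^r\mid y\T Ny=0\}$, with
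$N$ symmetric and nonsingular. The following is classical:
\stmt{ruled}{if $r\leq4$ and $Q$ contains a plane, then $r=4$ and the planes on $Q$
form two families. Each line on $Q$ is in exactly one plane of each family. Two
distinct planes meet in $\{0\}$ if they are in the same family, and in a line
otherwise.}
Given vectors $u_i$ ($i\in V$), an {\em edge plane} is a plane of the form
$\langle u_i,u_j\rangle$ with $ij\in E$. In the next two lemmas we assume that
\stmt{ass}{$M$ is admissible, $\corank(M)\leq4$, $\ker(M)$ contains no scattered
vector, and $M$ has a violator.}
For related results in corank at most 3, see \cite{H10,KK}.

\begin{lemma}\label{planes}
If \eqref{ass} holds, then $\corank(M)=4$. For the nullspace embedding $u$ there is a
nonsingular symmetric matrix $N$ with $u_i\T Nu_j=0$ whenever $i=j$ or $ij\in E$, and
there are edge planes $P,R$ with $P\cap R=\{0\}$.
\end{lemma}

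\begin{proof}
Let $X$ be a violator, of rank $r$. Write $X=U\T NU$, where the $r$ rows of $U$ form a
basis of the column space of $X$, and $N$ is symmetric and nonsingular. These rows are
in $\ker(M)$, so $r\leq4$. The columns $u_i$ of $U$ span $\oR^r$ and satisfy
$\sum_iz_iu_i=0$; hence they span $\oR^r$ positively. All $u_i$ and all edge planes lie
on $Q$.

Call $\xi\in\oR^r$ generic if $\xi\T u_i\neq0$ whenever $u_i\neq0$. Then:
\stmt{ray}{if $\xi$ is generic and a ray $\rho$ is in no edge plane, then
$\{i\mid u_i\in\rho\}$ is a union of nodal domains of the kernel vector $U\T\xi$.}
Indeed, if $u_i\in\rho$ and $ij\in E$, then $u_j\in\langle u_i\rangle$; so
$u_j\in\rho$ if $\xi\T u_j$ has the sign of $\xi\T u_i$.

Suppose there is no edge plane. By \eqref{ray}, the nonzero $u_i$ lie on at most three
rays. These span $\oR^r$ positively, so $r\leq2$. If $r=1$, then $Q=\{0\}$. If $r=2$,
then $Q$ contains at most two lines, and three rays on two lines do not span the plane
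positively. Both cases are impossible.

So there is an edge plane $\langle u_i,u_j\rangle$. By \eqref{ruled}, $r=4$, and hence
$u$ is the nullspace embedding. Suppose that no two edge planes meet in $\{0\}$. Then
each family contains at most one edge plane, so all edge planes lie in one hyperplane.
On each side of it there is a ray containing some $u_v$. Choose a generic $\xi$ with
$\xi\T u_i>0>\xi\T u_j$. By \eqref{ray}, the two rays give at least two nodal domains
of $U\T\xi$, and $i$ and $j$ lie in two further ones. This contradicts \eqref{ass}.
\end{proof}

The next lemma adapts the deformation argument of \cite[Section 4]{SS}.

\begin{lemma}\label{deform}
If \eqref{ass} holds, there is an admissible $M'$ with $\ker(M)\subsetneq\ker(M')$.
\end{lemma}

\begin{proof}
Take $u,N,P,R$ from Lemma \ref{planes}. Let $E_P$ be the set of edges $ij$ with
$\langle u_i,u_j\rangle=P$. Consider an end $i$ of such an edge, and let $P'$ be the
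other plane on $Q$ through $u_i$. Each neighbour $j$ of $i$ with $ij\notin E_P$ has
$u_j\in P'$. As $\sum_jM_{ij}u_j=0$, it follows that
\begin{equation}
\sum_{j:\,ij\in E_P}M_{ij}u_j\in P\cap P'=\langle u_i\rangle.
\end{equation}
So there is a symmetric matrix $T_P$ with $\ker(M)\subseteq\ker(T_P)$ that agrees with
$M$ on $E_P$, and whose only other nonzero entries are diagonal entries at ends of edges
in $E_P$. The block of $T_P$ on a component of the graph formed by $E_P$ has corank at
least 2, and so has a negative eigenvalue by Perron--Frobenius. Define $T_R$ likewise.
As $P\cap R=\{0\}$, the two matrices are supported on disjoint vertex sets. So
$T_P+T_R$ has at least two negative eigenvalues.

For $\beta\geq0$, $M_\beta:=M+\beta(T_P+T_R)$ is a well-signed $G$-matrix whose kernel
contains $\ker(M)$. By Perron--Frobenius it has a negative eigenvalue. The second
smallest eigenvalue of its restriction to $\ker(M)^\perp$ is positive for $\beta=0$ and
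negative for large $\beta$. Take $M':=M_\beta$ for a value $\beta$ at which it is zero.
\end{proof}

\begin{proposition}\label{flat}
Let $G$ be flat, and let $M$ be admissible. If $\ker(M)$ contains no scattered vector,
then $M$ has the Strong Arnold Property.
\end{proposition}

\begin{proof}
Suppose $M$ has a violator. As $\sigma(G)\leq4$, Proposition \ref{bound} gives
$\corank(M)\leq4$. So \eqref{ass} holds. Take $u,N,M'$ from Lemmas \ref{planes} and
\ref{deform}. Since $\corank(M')\geq5$, Proposition \ref{bound} gives a scattered
$y\in\ker(M')$ such that $S:=S(y)$ has at most three elements. Let $z',p_1,m$ be the
vectors of Proposition \ref{nodal} for $M'$ and $y$. The vector $m=M'p_1$ is orthogonal
to $\ker(M)$, so
\begin{equation}\label{dep}
\sum_{s\in S}m_su_s=0,\qquad\text{where all $m_s<0$.}
\end{equation}
Hence $W:=\langle u_s\mid s\in S\rangle$ has dimension at most 2. The space $D$ of
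vectors in $\ker(M)$ that vanish on $S$ has dimension $4-\dim W\geq2$. We claim:
\stmt{comp}{if $C$ is a component of $G-S$ on which some vector in $D$ is nonzero, then
$C$ is full, and the restrictions to $C$ of the vectors in $D$ are the multiples of one
positive vector.}
To see this, let $w\in\oR^V$ have its support in $C$, and put
$w':=w-((z')\T w)p_1$. Then $w'\perp z'$. Also $(w')\T M'w'=w\T M'w$, because $M'p_1$
has support $S$. By \eqref{psd}, the block $M'[C]$ is positive semidefinite. Its kernel
contains the restriction of $D$ to $C$, and so is spanned by a positive vector, by
Perron--Frobenius. Taking this vector for $w$, \eqref{psd} gives $M'w=((z')\T w)m$. So
each vertex in $S$ has a neighbour in $C$. This proves \eqref{comp}.

As $D\perp z$, there are at least $\dim D+1$ components as in \eqref{comp}. They are
the nodal domains of a generic vector in $D$, so there are at most three. Hence
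$\dim D=\dim W=2$. By \eqref{dep}, $|S|=3$ and the $u_s$ span three distinct lines in
$W$. These lines lie on $Q$, so $W\subseteq Q$.

Fix $C$ as in \eqref{comp}. Some nonzero vector in $D$ vanishes on $C$, so some
hyperplane $H$ contains $W$ and all $u_v$ with $v\in C$. Another vector in $D$ is
positive on $C$, so none of these $u_v$ is in $W$. Now each $s\in S$ has a neighbour
$v\in C$, and $Nu_s$ is orthogonal to $W+\langle u_v\rangle=H$. As $N$ is nonsingular,
this gives $\dim W\leq1$, a contradiction.
\end{proof}

\sect{Two examples}

The first example shows that \eqref{strong} fails even for matrices of corank $\mu(G)$,
and even if the connectivity exceeds $\mu(G)$.

\begin{proposition}\label{circuit}
Let $k\geq5$ and $n\geq k+1$. Let $G$ consist of a circuit $C$ of length $n$, a stable
set $T$ of size $k-1$, and all edges between $C$ and $T$. Then $G$ is
$(k+1)$-connected, $\mu(G)=k$, and some admissible matrix of corank $k$ does not have
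the Strong Arnold Property.
\end{proposition}

\begin{proof}
Deleting at most $k$ vertices leaves a vertex of $C$, and it either leaves a vertex of
$T$ or removes at most one vertex of $C$. In both cases the remaining graph is
connected. Deleting $k-3$ vertices of $T$ leaves a planar graph, while $G$ contains
$K_{k-1,n}$. So $\mu(G)=k$ by \eqref{facts}.

Let $M$ be the well-signed $G$-matrix with entries $-1$ on the edges, and with diagonal
entries $2\cos(2\pi/n)$ on $C$ and 0 on $T$. The vectors on $T$ with sum zero give the
eigenvalue 0, $k-2$ times. The vectors on $C$ with sum zero give the eigenvalues
$2\cos(2\pi/n)-2\cos(2\pi j/n)$ for $1\leq j<n$, of which two are zero and the others
positive. On the vectors that are constant on $C$ and on $T$, $M$ acts with determinant
$-n(k-1)<0$. So $M$ is admissible, of corank $k$. As $|T|\geq4$, its kernel contains a
scattered vector, and Proposition \ref{four}(i) applies.
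\end{proof}

For the second example, let $A_i:=\{a_i^+,a_i^-\}$ and $B_i:=\{b_i^+,b_i^-\}$ for
$i=1,2,3$, and put $A:=A_1\cup A_2\cup A_3$ and $B:=B_1\cup B_2\cup B_3$. Define the
graph $\Gamma$ on $V:=A\cup B$ by:
\stmt{gamma}{any two vertices in $A$ are adjacent, except for the pairs
$a_1^+a_1^-$, $a_2^+a_3^+$, $a_2^-a_3^-$;\\
any two vertices in $B$ are adjacent, except for the pairs
$b_2^+b_2^-$, $b_1^+b_3^+$, $b_1^-b_3^-$;\\
a vertex in $A_i$ and a vertex in $B_j$ are adjacent if and only if $i=j$.}
So $A$ and $B$ induce octahedra, joined by three copies of $K_{2,2}$.

\begin{lemma}\label{seven}
$\Gamma$ is $6$-connected and has an admissible matrix $M_0$ of corank $7$.
\end{lemma}

\begin{proof}
We show that each set $Y$ of at least 7 vertices is connected. By symmetry, assume
$|Y\cap A|\geq4$. In an octahedron, each set of at least three vertices is connected;
so $Y\cap A$ is connected. If it meets all $A_i$, each vertex in $B$ has a neighbour in
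it. Otherwise $Y\cap A=A_i\cup A_j$ for some $i,j$. Then $Y\cap B$ has at least three
vertices, so it is connected and meets $B_i\cup B_j$. In both cases $Y$ is connected.

Next, let $I$ be the $3\times3$ identity matrix, and put
\begin{equation}
\Phi:=\begin{pmatrix}1&-2&-2\\-2&1&-2\\-2&-2&1\end{pmatrix},\qquad
\gamma:=\begin{pmatrix}1\\\sqrt2\\\sqrt2\end{pmatrix},\qquad
\eta:=\begin{pmatrix}\sqrt2\\1\\\sqrt2\end{pmatrix}.
\end{equation}
Reading the signs $s,t$ as $\pm1$, define the symmetric matrix $M_0$ by
\begin{equation}
\begin{aligned}
M_0(a_i^s,a_j^t)&:=\Phi_{ij}+st\,\gamma_i\gamma_j,\\
M_0(b_i^s,b_j^t)&:=\Phi_{ij}+st\,\eta_i\eta_j,\\
M_0(a_i^s,b_j^t)&:=-3I_{ij}.
\end{aligned}
\end{equation}
Within $A$ and within $B$, the off-diagonal entries are 0 at the six pairs listed in
\eqref{gamma}, and $-1$, $-4$, or $-2\pm\sqrt2$ at all other pairs. So $M_0$ is a
well-signed $\Gamma$-matrix.

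For $x\in\oR^V$, define $f,f',g,g'\in\oR^3$ by $f_i:=x(a_i^+)+x(a_i^-)$,
$f_i':=x(a_i^+)-x(a_i^-)$, $g_i:=x(b_i^+)+x(b_i^-)$, and $g_i':=x(b_i^+)-x(b_i^-)$.
Since $\Phi^2=9I$,
\begin{equation}\label{squares}
x\T M_0x=(f-\tfrac13\Phi g)\T\Phi\,(f-\tfrac13\Phi g)+(\gamma\T f')^2+(\eta\T g')^2.
\end{equation}
The five linear forms occurring here are independent, and $\Phi$ has eigenvalues
$-3,3,3$. So $M_0$ has one negative and four positive eigenvalues, and corank 7.
\end{proof}

To bound $\mu(\Gamma)$ we find a violator by counting dimensions. Pendavingh \cite{Pe}
used such a count for graphs with few edges. Here it involves only the edges between $A$
and $B$.

\begin{lemma}\label{violator}
Each well-signed $\Gamma$-matrix $M$ of corank at least $7$ has a violator.
\end{lemma}

\begin{proof}
The submatrix $M[A,B]$ is block diagonal, with three $2\times2$ blocks
$D_i:=M[A_i,B_i]$ that have no zero entries. Let $\Sigma$ be the set of those $i$ for
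which $D_i$ is singular. So $M[A,B]$ has rank $6-|\Sigma|$. For $i\in\Sigma$, let $x_i$
and $y_i$ span the left and the right kernel of $D_i$. We regard them as vectors in
$\oR^V$; their supports are $A_i$ and $B_i$.

Let $L_A$ and $L_B$ be the spaces of vectors in $\ker(M)$ with support in $A$ and in
$B$, respectively. Then
\begin{equation}
L_A\subseteq\langle x_i\mid i\in\Sigma\rangle,\qquad
L_B\subseteq\langle y_i\mid i\in\Sigma\rangle.
\end{equation}
Frobenius' rank inequality states
\begin{equation}
\rank M[A,V]+\rank M[V,B]\leq\rank M+\rank M[A,B].
\end{equation}
The left side equals $12-\dim L_A-\dim L_B$, and $\rank M\leq5$. Hence
\begin{equation}\label{count}
\dim L_A+\dim L_B\geq|\Sigma|+1.
\end{equation}

For each of the sets $A_2,A_3,B_1,B_3$, some vertex outside it has exactly one
neighbour in it (namely $a_3^+,a_2^+,b_3^+,b_1^+$, respectively). So none of
$x_2,x_3,y_1,y_3$, as far as they are defined, is in $\ker(M)$. If
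$\dim L_A=|\Sigma|$, it follows that $\Sigma\subseteq\{1\}$, and hence that
$L_B=\{0\}$, contradicting \eqref{count}. Similarly, $\dim L_B=|\Sigma|$ would give
$\Sigma\subseteq\{2\}$ and $L_A=\{0\}$. So both dimensions are at most $|\Sigma|-1$.
Now \eqref{count} forces $|\Sigma|=3$ and $\dim L_A=\dim L_B=2$.

The matrices $xy\T$ with $x\in L_A$ and $y\in L_B$ therefore span a 4-dimensional
space, whose elements have the form
\begin{equation}\label{Y}
Y=\sum_{i,j=1}^3c_{ij}\,x_iy_j\T.
\end{equation}
Some $Y\neq0$ in this space satisfies the three equations $c_{11}=c_{22}=c_{33}=0$.
Then $Y+Y\T$ is a violator.
\end{proof}

\begin{proposition}\label{twelve}
$\Gamma$ is a $6$-connected graph with $\mu(\Gamma)=6$ and $\kappa(\Gamma)\geq7$.
\end{proposition}

\begin{proof}
By Lemmas \ref{seven} and \ref{violator}, only $\mu(\Gamma)\geq6$ remains. By
\eqref{squares}, $\ker(M_0)$ is given by $3f=\Phi g$ and $\gamma\T f'=\eta\T g'=0$.
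Let $X$ be a violator for $M_0$. A row of $X$ indexed by a vertex in $A$ is a kernel
vector with at most one nonzero entry in $A$. As $\gamma\T f'=0$, it has none. The same
holds for $B$. So $X=Y+Y\T$ with $Y$ as in \eqref{Y} and all $c_{ii}=0$.

Scale the $x_i$ so that $\gamma\T f'=1$, and the $y_j$ so that $\eta\T g'=1$. Then all
row and column sums of $(c_{ij})$ are zero, which gives
$c_{12}=c_{23}=c_{31}=-c_{21}=-c_{32}=-c_{13}$. Hence no violator for $M_0$ has a zero
row. Applying \eqref{raise} to $M_0$ at any vertex thus yields an admissible matrix of
corank 6 without violators.
\end{proof}

\sect{Theorems and proofs}

We can now collect the results.

\begin{theorem}\label{thmflat}
Let $G$ be a connected flat graph. An admissible matrix has the Strong Arnold Property
if and only if each vector in its kernel has at most three nodal domains. All
admissible matrices have the Strong Arnold Property if and only if, for each
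$S\subseteq V$, the graph $G-S$ has at most three full components.
\end{theorem}

\begin{proof}
Combine Propositions \ref{four} and \ref{flat}.
\end{proof}

Flatness cannot be omitted, as $\Gamma$ shows. Indeed, if $\Gamma-S$ had four full
components, then $|S|\geq6$, so one of them would be a single vertex, with
neighbourhood $S$. But four of the five nonneighbours of any vertex form a connected
set, so $\Gamma-S$ would have at most three components.

\begin{theorem}\label{thmrange}
Let $k\geq1$. Statement \eqref{strong} holds if and only if $k\leq4$. For each $k\geq6$
there is a $k$-connected graph $G$ with $\mu(G)=k$ and $\kappa(G)\geq k+1$.
\end{theorem}

\begin{proof}
Let $G$ be $k$-connected with $\mu(G)=k\leq4$. Then $G$ is flat. Four full components
would give a $K_{k,4}$ minor, while $\mu(K_{k,4})=k+1$. So Theorem \ref{thmflat} gives
\eqref{strong}. For $k\geq5$, Proposition \ref{circuit} refutes \eqref{strong}.

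For $k\geq6$, let $G$ arise from $\Gamma$ by adding, $k-6$ times, a vertex adjacent to
all others. Each step increases the connectivity by 1 and, by \eqref{facts}, also $\mu$
by 1. It increases $\kappa$ by at least 1. For if $M$ is admissible, then all entries
of $Mz$ are negative, and
\begin{equation}
\begin{pmatrix}M&Mz\\z\T M&z\T Mz\end{pmatrix}
\end{equation}
is an admissible matrix for the new graph, of the same rank as $M$. Now apply
Proposition \ref{twelve}.
\end{proof}

\begin{theorem}\label{thmsigma}
If $G$ is $k$-connected, where $k\geq1$, and $\sigma(G)\leq k$, then $\kappa(G)\leq k$.
In particular, $\kappa(G)=\mu(G)$ for each $5$-connected $4$-flat graph $G$, and
$\sigma(\Gamma)\geq7>\mu(\Gamma)$.
\end{theorem}

\begin{proof}
For each scattered kernel vector $x$ of an admissible matrix, $G-S(x)$ is disconnected,
so $|S(x)|\geq k$. Hence Proposition \ref{bound} gives $\kappa(G)\leq k$.

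A 5-connected 4-flat graph thus has $\mu(G)\leq\kappa(G)\leq5$. This gives
$\kappa(G)=\mu(G)$ if $\mu(G)=5$; if $\mu(G)\leq4$, it follows from
Theorem \ref{thmrange}. Finally, $\sigma(\Gamma)\leq6$ would contradict
Proposition \ref{twelve}.
\end{proof}

\end{document}
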